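\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\gr}{\nabla_\Gamma}
\newcommand{\sd}{\mathsf d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks[2]

\title{The mesh law of the BGN method\\ for mean curvature flow of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the Barrett--Garcke--N\"urnberg (BGN) method redistributes the vertices of a triangulated surface. For linear elements and $\tau=h^2/\lambda$, with any $\lambda>0$, the vertices converge to the solution of an explicit evolution equation, which we call the mesh law. Its velocity is the minimal deformation rate velocity plus $\lambda$ times the $H^1$ steepest descent direction of the interpolation error of the normal. Mass lumping adds one explicit lower-order force. The result holds for closed surfaces of every genus, on subdivision meshes graded at the extraordinary vertices, for as long as the mesh law has a regular solution. The order of convergence is $h^{1+\gamma}$, where the grading parameter $\gamma<1$ can be taken arbitrarily close to one. The proof rests on an exact formula that expresses the tangential force at a vertex as a quadratic form in the jumps of the normal.
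\end{abstract}

\section{Introduction}

Dziuk \cite{Dziuk90} introduced the computation of mean curvature flow by moving the vertices of a triangulated surface. The method of Barrett, Garcke and N\"urnberg \cite{BGN07,BGN08} prescribes only the normal part of this motion and lets the discrete equations choose the tangential part. It owes its wide use to the observation that this choice produces good meshes; see the survey \cite{BGN20}. For curves, the explanation is that the method drives the polygon towards equal edge lengths. For surfaces, solutions of the semi-discrete scheme are known to be conformal polyhedral surfaces \cite[Section~4.6]{BGN20}. That condition does not say how the vertices of the fully discrete method move, or in what sense the mesh improves.

The convergence theory for surfaces does not answer this question either. The analyses in \cite{KLL19,BaiLi} concern methods without tangential redistribution. Hu and Li \cite{HuLi} observed that, without spatial discretization, the BGN velocity formally tends to the minimal deformation rate (MDR) velocity, which minimizes $\int_\Gamma|\gr u|^2$ for a given normal component. Methods built on the MDR velocity are analyzed in \cite{HuLi,BaiLiMC,HLT}. However, this velocity depends only on the surface. It does not depend on the mesh, so it cannot react to a bad one.

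For the unmodified method, convergence for curves was recently proved by Rao \cite{Rao} when $h\le c\tau^2$, and by Y.~Li \cite{Li} when $\tau=h^2$. The latter work also identifies the limiting tangential velocity on curves. For closed surfaces, Y.~Li \cite{LiS} treated isoparametric elements of degree $k\ge6$ with $\tau\sim h^2$, assuming that a corrected approximation flow has a regular solution. At such high degrees the influence of the mesh is negligible, and the limit is again the MDR flow.

Two obstacles arise for linear elements on surfaces. First, the mesh exerts a force of order $h^2/\tau$, which must be computed. As pointed out in \cite{LiS}, Euler's formula excludes globally structured meshes except on tori, and the force is singular at the extraordinary vertices. Second, the tangential equation is divided by $\tau$. The usual estimates of its nonlinear terms therefore need a $W^{1,\infty}$ error of order $h^2$, which is far more than linear elements provide near such vertices.

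In this paper we derive the limiting motion of the vertices and prove convergence to it. Suppose that near a point of the surface the triangles have edge vectors $\pm hb_1,\pm hb_2,\pm hb_3$, where $b_1+b_2+b_3=0$. With $A$ the Weingarten map, set
\begin{equation}\label{eq:q}
q(A,b)=\frac1{72}\Biggl(\sum_{k=1}^3|Ab_k|^2+\frac{\bigl|\sum_{k=1}^3(Ab_k\cdot b_k)\,b_k\bigr|^2}{|b_1\times b_2|^2}\Biggr),\qquad Q=\int_\Gamma q(A,b).
\end{equation}
To leading order, $2h^2Q$ is the squared $L^2$ error of the normal of the triangulated surface. The \emph{mesh law} states that the vertices move with the velocity $u$ given by $u\cdot n=-H$ and
\begin{equation}\label{eq:law-intro}
\int_\Gamma\gr u:\gr\psi=-\frac{h^2}{\tau}\Bigl(Q'\psi+\frac\theta{12}\int_\Gamma\sum_{k=1}^3(b_k\cdot\gr H)(Ab_k\cdot\psi)\Bigr)
\end{equation}
for all tangential fields $\psi$. Here $Q'\psi$ is the variation of $Q$ when the mesh is moved along $\psi$. The value $\theta=1$ corresponds to the original mass-lumped method \cite{BGN08}, and $\theta=0$ to the exactly integrated method studied in \cite{LiS}, taken with $k=1$.

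Thus the BGN method contains a moving mesh method for the interpolation error of the normal. Error functionals of this type are familiar in mesh adaptation \cite{Cao,HR}, but to our knowledge their role in the BGN method has not been identified before. Corollary~\ref{cor:quality} draws consequences for the mesh quality.

We overcome the first obstacle by grading the mesh at the extraordinary vertices. The number of triangles remains $O(h^{-2})$, while the stress in \eqref{eq:law-intro} becomes H\"older continuous. The mesh law is then an ordinary differential equation in a Banach space, so its solvability is proved rather than assumed. For the second obstacle, we write the tangential force exactly as a quadratic form in the jumps of the normal across edges. Its linearization can be summed by parts, and its nonlinear terms are harmless once the $H^1$ error is somewhat smaller than the smallest element.

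Several tools come from earlier work. Projecting the computed vertices onto the exact surface is due to Bai and Li \cite{BaiLi}. The tangential Poincar\'e inequality and the normal--tangential cancellation are used as in \cite{HLT}. Recovering a discrete Laplacian of the normal error from the error equation is an idea of \cite{LiS}. The summation by parts has a one-dimensional counterpart in \cite{Li}, and is related to superconvergence on mildly structured grids \cite{BX}.

Our theorem covers the lifespan of the mesh law. This is positive for every value of $h^2/\tau$, and it tends to the lifespan of the mean curvature flow as $h^2/\tau\to0$. We do not prove that the two lifespans coincide, and we do not treat unstructured meshes or the limit $\tau/h^2\to0$.

Section~\ref{sec:main} introduces the meshes and the method, and states the results. Section~\ref{sec:defect} solves the mesh law and estimates the defect of its interpolation. The error analysis is carried out in Section~\ref{sec:proof}, and one finite element lemma is proved in Appendix~\ref{app}.

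\section{Finite element discretization and the main result}\label{sec:main}

Let $\Gamma(t)\subset\R^3$, $0\le t<T_0$, be a smooth mean curvature flow of connected, closed, embedded surfaces, with $\Gamma(0)=\Gamma^0$. We write $n$ for the outer normal, $P=I-n\otimes n$, $A=\gr n$ and $H=\operatorname{tr}A$, so that the normal velocity is $-H$. Near $\Gamma(t)$, let $\sd(\cdot,t)$ be the signed distance and $\pi(\cdot,t)$ the closest point projection. We extend the normal by $n=\nabla\sd$. Constants in $\ls$, $\approx$ and $O(\cdot)$ are independent of $h$, of the vertex and of the time level.

\subsection{Initial triangulation and discrete norms}\label{subsec:mesh}

Fix $\gamma\in(\frac12,1)$ and put $\beta=2/(2-\gamma)$. Take any simplicial triangulation of $\Gamma^0$, and give each of its triangles the metric of a unit equilateral triangle. The resulting surface $\mathbb M$ is flat outside the set $\cS$ of vertices of valence different from six.

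We give $\mathbb M$ a smooth structure as follows. Outside $\cS$ we use the flat charts. Near a point of $\cS$ of valence $N$, with flat polar coordinates $(\rho,\vartheta)$, we use the chart
\begin{equation}\label{eq:chart}
(\rho,\vartheta)\longmapsto\rho^\beta e^{6\mathrm i\vartheta/N}.
\end{equation}
Homeomorphic closed surfaces are diffeomorphic. We choose any diffeomorphism $\mathbb M\to\Gamma^0$ and use it to identify the two surfaces.

The edge directions of the flat structure are then local vector fields $a_1,a_2,a_3$ on $\Gamma^0\setminus\cS$. They have sum zero, and are determined up to order and a common sign. Let $r(p)=\min\{1,\operatorname{dist}_{\Gamma^0}(p,\cS)\}$, with $r=1$ if $\cS$ is empty. Then $r\approx\rho^\beta$ near $\cS$, and $|a_k|\approx r^{\gamma/2}$.

For $h^{-1}\in\mathbb N$, divide each equilateral triangle into $h^{-2}$ congruent ones. Joining the resulting vertices $p_i\in\Gamma^0$ by flat triangles in $\R^3$ gives $\Gamma_h^0$. Within flat distance $O(h)$ of $\cS$, the triangulation may be changed. We require that $\Gamma_h^0$ be shape regular, that $\pi$ map it homeomorphically onto $\Gamma^0$, and that the edges at $p_i$ have length comparable to $\ell_i$, where
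\begin{equation}\label{eq:sizes}
\mu=h^\beta,\qquad r_i=r(p_i)+\mu,\qquad \ell_i=hr_i^{\gamma/2},\qquad \ep_i=\ell_i/r_i .
\end{equation}
Note that $\mu\le\ell_i\le2h$ and $\ep_i\le1$.

These requirements can always be met. Outside a fixed number of rings of triangles around a point of $\cS$, the map \eqref{eq:chart} is nearly affine on each triangle. In that chart, the straightened triangles are therefore shape regular, and they surround a polygon that is $\mu$ times a fixed polygon. Any fixed triangulation of this polygon completes the mesh.

We identify nodal vectors with piecewise linear functions on $\Gamma_h^0$, and take products of such functions node by node. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the norms of $L^2$, $H^1$ and $L^\infty$, so that $\|f\|^2\approx\sum_i\ell_i^2|f_i|^2$. We also set
\[
|\nabla f|_i=\max_{j\sim i}\frac{|f_j-f_i|}{\ell_i},\qquad \|f\|_h=\|f\|+h\|\nabla f\|,\qquad L=|\log h|^{1/2},
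\]
where $j\sim i$ means that $j$ is a neighbor of $i$.

\begin{lemma}\label{lem:norms}
Every nodal vector $f$ satisfies
\begin{gather}
\|f\|_\infty\ls\mu^{-1}\|f\|,\qquad \|f\|_\infty\ls L\|f\|_1,\qquad\|\ep f\|\ls h\|f\|_1,\label{eq:inverse}\\
\sum_i\ell_i^2\ep_i^2|f_i|\ls h^{1+\gamma}\|f\|_h,\qquad \sum_i\ell_i^3\ep_i^3|f_i|\ls h^4\|f\|_1.\label{eq:sums}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is the inverse inequality. The second follows from $\|f\|_\infty\ls\mu^{-2/p}\|f\|_{L^p}\ls\mu^{-2/p}\sqrt p\,\|f\|_1$ with $p=|\log h|$.

Next, $\ep=hr^{\gamma/2-1}$ and $\ell\ep^3=h^4r^{2\gamma-3}$. Here $r^{\gamma/2-1}\in L^p$ for some $p>2$, and $r^{2\gamma-3}\in L^p$ for some $p>1$. The inequalities of H\"older and Sobolev give the third and the last bound.

Finally, $\ep^2=h^2r^{\gamma-2}$ has $L^2$ norm $O(h^{1+\gamma})$ on $\{r\ge h\}$. On $\{r<h\}$ it has $L^{p'}$ norm $O(h^{\gamma+2/p'})$, provided that $1<p'<2/(2-\gamma)$. For the conjugate exponent $p$, the Gagliardo--Nirenberg inequality gives $\|f\|_{L^p}\ls h^{2/p-1}\|f\|_h$. This proves the remaining bound.
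\end{proof}

\subsection{The BGN method}

A nodal vector $x=(x_i)$ of points in $\R^3$ defines a polyhedral surface $\Gamma_x$ with piecewise constant unit normal $\nu$. Its stiffness form is
\[
a_x(f,g)=\int_{\Gamma_x}\nabla_{\Gamma_x}f:\nabla_{\Gamma_x}g=\sum_{\text{edges }ij}c_{ij}(f_j-f_i)\cdot(g_j-g_i)=\sum_i(K_xf)_i\cdot g_i .
\]
On shape regular meshes, the cotangent weights $c_{ij}$ are bounded smooth functions of the edge vectors divided by $\ell_i$. Let $\langle\cdot,\cdot\rangle_x$ be the $L^2(\Gamma_x)$ product. It is evaluated exactly if $\theta=0$, and by the vertex rule on each triangle if $\theta=1$.

Let $t_m=m\tau$ and $x_i^0=p_i$. Given $x=x^m$, the BGN method determines piecewise linear functions $V$ and $H_h$ from
\begin{subequations}\label{eq:BGN}
\begin{align}
\langle V\cdot\nu+H_h,\chi\rangle_x&=0,\label{eq:BGN1}\\
a_x(x+\tau V,\phi)-\langle H_h\nu,\phi\rangle_x&=0,\label{eq:BGN2}
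\end{align}
\end{subequations}
for all piecewise linear $\chi$ and $\phi$. It then sets $x^{m+1}=x^m+\tau V$. We write $\Gamma_h^m=\Gamma_{x^m}$.

The vertex normals are $\omega_i=\sum_{T\ni i}|T|\nu_T/\sum_{T\ni i}|T|$. If they span $\R^3$ and no triangle is degenerate, then \eqref{eq:BGN} is uniquely solvable. Indeed, a solution of the homogeneous system satisfies $\langle H_h,H_h\rangle_x+\tau a_x(V,V)=0$. Hence $H_h=0$, and $V$ is a constant vector orthogonal to all $\omega_i$.

\subsection{The mesh law and the main theorem}

A $C^1$ diffeomorphism $X:\Gamma^0\to\Gamma(t)$ carries the fields $a_k$ to $b_k=(\partial_{a_k}X)\circ X^{-1}$. The density \eqref{eq:q} does not depend on their order or common sign, so $Q[X]=\int_{\Gamma(t)}q(A,b)$ is well defined. For a tangential field $\psi$ on $\Gamma(t)$, let $Q'[X]\psi$ be the derivative of $Q$ when $X$ is composed with the flow of $\psi$. Explicitly,
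\begin{equation}\label{eq:Qprime}
Q'[X]\psi=\int_{\Gamma(t)}\Bigl(q\,\gr\cdot\psi+\sum_{k=1}^3\frac{\partial q}{\partial b_k}\cdot(b_k\cdot\gr)\psi+\frac{\partial q}{\partial A}:(\psi\cdot\gr)A\Bigr).
\end{equation}
We also set
\[
\Lambda[X]\psi=\frac1{12}\int_{\Gamma(t)}\sum_{k=1}^3(b_k\cdot\gr H)(Ab_k\cdot\psi).
\]
The mesh law with parameter $\lambda\ge0$ is the problem
\begin{subequations}\label{eq:law}
\begin{gather}
\partial_tX=u\circ X,\qquad X(0)=\operatorname{id}_{\Gamma^0},\\
u\cdot n=-H,\qquad\int_{\Gamma(t)}\gr u:\gr\psi+\lambda\bigl(Q'[X]+\theta\Lambda[X]\bigr)\psi=0\quad\text{for all tangential }\psi.\label{eq:velocity}
\end{gather}
\end{subequations}
For $\lambda=0$, the solution of \eqref{eq:velocity} is the MDR velocity, which we denote by $u_0$.

Fix a small $c>0$. Let $\cB$ be the Banach algebra of all $f\in C^\gamma(\Gamma^0)$ for which the functions
\[
\xi\longmapsto r(p)^{-\gamma}\bigl(f(\exp_p(c\,r(p)\xi))-f(p)\bigr),\qquad p\notin\cS,
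\]
are uniformly bounded in $C^{6,\gamma}$ of the unit disc. Let $\cB^1$ consist of the $C^1$ maps whose gradient has components in $\cB$. A solution of \eqref{eq:law} is a $C^1$ curve in $\cB^1$ of diffeomorphisms $X(t):\Gamma^0\to\Gamma(t)$.

The manifold distance $d_{\mathcal M}$ of two closed surfaces is the volume of the symmetric difference of the regions that they enclose.

\begin{theorem}\label{thm:main}
Let $\lambda>0$, $\theta\in\{0,1\}$ and $\gamma\in(\frac12,1)$, and let $\Gamma_h^0$ be as in Section~\ref{subsec:mesh}.
\begin{enumerate}
\item[(i)] The mesh law has a unique maximal solution $X$. It is defined on $[0,T_\lambda)$ for some $T_\lambda\in(0,T_0]$, and $T_\lambda\to T_0$ as $\lambda\to0$.
\item[(ii)] Let $T<T_\lambda$ and $\tau=h^2/\lambda$. For sufficiently small $h$, the BGN method is uniquely solvable up to time $T$, its surfaces are embedded, and
\begin{equation}\label{eq:main}
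\max_{t_m\le T}\Bigl(\|x^m-I_hX(t_m)\|_{H^1(\Gamma_h^0)}+d_{\mathcal M}\bigl(\Gamma_h^m,\Gamma(t_m)\bigr)\Bigr)\le Ch^{1+\gamma}.
\end{equation}
Here $I_hX$ has the nodal values $X(p_i)$. Every edge vector of $\Gamma_h^m$ agrees with that of $I_hX(t_m)$ up to a relative error $O(h^{\gamma(1-\gamma)/(2-\gamma)})$. In particular, the computed meshes are uniformly shape regular.
\end{enumerate}
\end{theorem}

In the next statement, $R=|b_1||b_2||b_3|/(2|b_1\times b_2|)$ is the circumradius of the triangle with edges $b_k$.

\begin{corollary}[Mesh quality]\label{cor:quality}
Let $X$ be the solution of the mesh law, $Q(t)=Q[X(t)]$, and $t<T_\lambda$.
\begin{enumerate}
\item[(a)] If $h\to0$ and $t_m\to t$, then $h^{-2}\int_{\Gamma_h^m}|\nu-n|^2\to2Q(t)$.
\item[(b)] Let $\dot Q_0(t)$ be the rate at which $Q$ would change if the mesh $X(t)$ moved with the MDR velocity. Then
\begin{equation}\label{eq:energy-law}
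\frac{\mathrm dQ}{\mathrm dt}=\dot Q_0-\frac1\lambda\int_{\Gamma(t)}|\gr(u-u_0)|^2-\theta\Lambda[X](u-u_0).
\end{equation}
\item[(c)] Let $\theta=0$, and let the surfaces have positive principal curvatures on $[0,T]$, where $T<T_0$. Then $\int_{\Gamma(t)}R^2\le C\int_{\Gamma^0}R^2$ if $t\le T$, with $C$ independent of $\lambda$ and of the mesh.
\item[(d)] On a shrinking sphere, for both values of $\theta$,
\[
\frac{\mathrm d}{\mathrm dt}\,\frac{Q(t)}{|\Gamma(t)|}=-\frac1{\lambda|\Gamma(t)|}\int_{\Gamma(t)}|\gr(u-u_0)|^2 .
\]
The right-hand side is negative unless $X(t)$ is a critical point of $Q$.
\end{enumerate}
\end{corollary}

\begin{remark}
On the unit sphere, $q=\frac12\bigl(R^2-\frac1{12}\sum_k|b_k|^2\bigr)$. By \eqref{eq:q} and Weitzenb\"ock's inequality, this is at least $\sqrt3/18$ times the area of the triangle, with equality only for equilateral triangles. Hence $Q$ is a multiple of the sum of the squared triangle areas, plus a nonnegative penalty on their shapes. In this sense (d) is the analogue of equidistribution. The MDR flow leaves $Q/|\Gamma|$ unchanged on the sphere.

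The formal analogue of \eqref{eq:law} for a curve with curvature $H$ and spacing $hb$ has $q=H^2b^2/24$. For $\theta=1$ its force density is $-H^2\partial_s(b^2)/8$, which gives back the equidistribution of arclength.
\end{remark}

\section{The limit flow and its defect}\label{sec:defect}

\subsection{Solvability of the mesh law}

We use the tangential Poincar\'e inequality $\|w\|_{L^2}\ls\|\gr w\|_{L^2}$ for fields with $w\cdot n=0$. It holds because the normals of a closed surface span $\R^3$, so that the mean value $\bar w$ satisfies
\begin{equation}\label{eq:poincare}
|\bar w|\ls\|\bar w\cdot n\|_{L^2}=\|(w-\bar w)\cdot n\|_{L^2}\ls\|\gr w\|_{L^2}.
\end{equation}
The same proof applies to nodal vectors that are tangential at the vertices of an inscribed mesh.

\begin{lemma}\label{lem:ODE}
Part (i) of Theorem~\ref{thm:main} holds, and $X\in C^\infty([0,T_\lambda);\cB^1)$.
\end{lemma}

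\begin{proof}
Consider the open set of pairs $(Y,t)$, with $Y\in\cB^1$ taking values near $\Gamma(t)$, for which $\bar Y=\pi(Y,t)$ is a diffeomorphism onto $\Gamma(t)$. Following \cite{LiS}, we solve \eqref{eq:velocity} for $X=\bar Y$ through an unconstrained problem. Put $u=-Hn+w$, where
\begin{align*}
&\int_{\Gamma(t)}\gr(Pw):\gr(P\psi)+\gr(w\cdot n)\cdot\gr(\psi\cdot n)+(w\cdot n)(\psi\cdot n)\\
&\qquad=\int_{\Gamma(t)}\gr(Hn):\gr(P\psi)-\lambda\bigl(Q'[\bar Y]+\theta\Lambda[\bar Y]\bigr)(P\psi)
\end{align*}
for all $\psi\in H^1(\Gamma(t))^3$. The left-hand side is coercive by \eqref{eq:poincare}. Normal test functions give $w\cdot n=0$, so the problem is equivalent to \eqref{eq:velocity}.

Pull this problem back to $\Gamma^0$ by $\bar Y$. The result is a system in divergence form whose principal part is a scalar elliptic operator. Its coefficients are smooth functions of $(p,t,\bar Y,\nabla\bar Y)$, and so they lie in $\cB$.

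Its right-hand side has the form $\int F:\nabla\psi+f\cdot\psi$. By \eqref{eq:Qprime}, the parts of $F$ and $f$ that come from $Q'$ and $\Lambda$ depend smoothly on the same variables and on the $a_k$, and are homogeneous of degree two in the $a_k$. In the chart \eqref{eq:chart}, the $a_k$ are homogeneous of degree $\gamma/2$. These parts therefore equal $r^\gamma$ times functions with bounded rescaled $C^{6,\gamma}$ norms, and such products belong to $\cB$. All coefficients and data depend smoothly on $(Y,t,\lambda)$ with values in $\cB$.

The Schauder estimates for systems in divergence form \cite[Chapter~5]{GM} bound $w\circ\bar Y$ in $C^{1,\gamma}(\Gamma^0)$. For $p\notin\cS$, subtract its first-order Taylor polynomial at $p$, rescale a disc of radius $2c\,r(p)$ to unit size, and divide by $r(p)^{1+\gamma}$. The resulting function is bounded in $C^{1,\gamma}$. It solves a system whose coefficients and data are bounded in $C^{6,\gamma}$, uniformly in $p$. The interior estimates then give $w\circ\bar Y\in\cB^1$.

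Thus the operator is an isomorphism from $\cB^1$ onto the space of right-hand sides with $F,f\in\cB$. It follows that $(Y,t,\lambda)\mapsto u\circ\bar Y$ is smooth with values in $\cB^1$. The Picard--Lindel\"of theorem gives a unique maximal solution of $\partial_tY=u\circ\bar Y$ with $Y(0)=\operatorname{id}$, and it is smooth in time. Since $\frac{\mathrm d}{\mathrm dt}\sd(Y,t)=(u\cdot n+H)\circ\bar Y=0$, we have $Y=\bar Y$.

For $\lambda=0$, the solution is the flow of the smooth field $u_0$, which exists on $[0,T_0)$. Continuous dependence on $\lambda$ yields $T_\lambda\to T_0$.
\end{proof}

\subsection{An algebraic identity for the nodal forces}

Let $j_1,\dots,j_N$ be the neighbors of a vertex $i$ of $\Gamma_x$ in positive order, with indices taken modulo $N$. Put $z_k=x_{j_k}-x_i$. Let $T_k$ be the triangle spanned by $z_k$ and $z_{k+1}$, with normal $\nu_k$, and put $\eta_k=\nu_k-\nu_{k-1}$. For $j=j_k$, we call
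\[
w_{ij}=w_{i,k}=(z_k,\eta_k)
\]
the data of the directed edge $ij$, and we write $w_i=(w_{i,k})_k$. Reversing the edge gives $w_{ji}=-w_{ij}$. Define
\begin{align}
\Phi(w_i)&=\sum_k\frac{\det(z_k,\eta_k,\nu_{k-1}+\nu_k)}{2|\nu_{k-1}+\nu_k|^2}\bigl[(\nu_{k-1}-\omega_i)+(\nu_k-\omega_i)\bigr],\label{eq:Phi}\\
B_{ij}=B_{i,k}&=\tfrac1{12}\bigl[|T_{k-1}|(\nu_{k-1}-\omega_i)+|T_k|(\nu_k-\omega_i)\bigr].\notag
\end{align}
In these formulas we express each difference $\nu_k-\omega_i$ through the jumps, as
\[
\nu_k-\omega_i=\Bigl(\sum_l|T_l|\Bigr)^{-1}\sum_{l\ne k}|T_l|\,(\eta_{l+1}+\dots+\eta_k).
\]
All other normals and all areas are computed from $z$. We can then regard $z$ and $\eta$ as independent variables. The function $\Phi$ is a quadratic form in $\eta$, with coefficients that are smooth and homogeneous of degree one in $z$. The function $B_{ij}$ is linear in $\eta$ and homogeneous of degree two in $z$.

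Finally, define vectors $M_i(f)$ by $\langle f\nu,\phi\rangle_x=\sum_iM_i(f)\cdot\phi_i$.

\begin{lemma}\label{lem:identity}
For every scalar nodal vector $f$ there are numbers $\alpha_i$ such that
\begin{equation}\label{eq:G}
(K_xx)_i-M_i(f)=G_i+\alpha_i\omega_i,\qquad G_i=\Phi(w_i)-(1-\theta)\sum_{j\sim i}B_{ij}f_j .
\end{equation}
Moreover, $\sum_{j\sim i}B_{ij}=0$. If $N=6$ and $(\iota w)_k=-w_{k+3}$, then $\Phi(\iota w)=-\Phi(w)$.
\end{lemma}

\begin{proof}
The vector $(K_xx)_i$ is the gradient of the area with respect to $x_i$. Hence
\begin{equation}\label{eq:area-gradient}
(K_xx)_i=\frac12\sum_k\nu_k\times(z_{k+1}-z_k)=\frac12\sum_kz_k\times\eta_k .
\end{equation}
Both $z_k$ and $\eta_k$ are orthogonal to $\nu_{k-1}+\nu_k$, so their cross product is parallel to this vector. Therefore $(K_xx)_i-\Phi(w_i)$ is a multiple of $\omega_i$.

For $\theta=1$, $M_i(f)$ is also a multiple of $\omega_i$. For $\theta=0$,
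\[
M_i(f)=\frac1{12}\sum_k|T_k|\,(2f_i+f_{j_k}+f_{j_{k+1}})\,\nu_k .
\]
Replace $\nu_k$ by $\nu_k-\omega_i$ and use $\sum_k|T_k|(\nu_k-\omega_i)=0$. This gives \eqref{eq:G} and $\sum_jB_{ij}=0$.

Apart from a shift of the index, $\iota$ does not change the areas and normals computed from $z$, nor the determinants in \eqref{eq:Phi}. It reverses the sign of the square brackets, which are linear in $\eta$.
\end{proof}

\subsection{The defect}

From now on, $T<T_\lambda$ and $\tau=h^2/\lambda$. For a fixed $t\le T$, put
\[
y_i^*=X(p_i,t),\qquad V_i^*=\partial_tX(p_i,t),\qquad H_i^*=H(y_i^*),\qquad n_i^*=n(y_i^*),\qquad P_i^*=P(y_i^*).
\]
An asterisk marks quantities on the interpolated surface $\Gamma_*=\Gamma_{y^*}$. This surface is shape regular for small $h$, because $X(t)$ is a $C^{1,\gamma}$ diffeomorphism. Let $G_i^*$ be given by \eqref{eq:G} with $x=y^*$ and $f=H^*$, and put $F_i^*=(K_*y^*)_i-M_i^*(H^*)$. Define numbers $m_i^*$ by $\langle V^*\cdot\nu^*+H^*,\chi\rangle_*=\sum_im_i^*\chi_i$.

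We call a vertex \emph{regular} if $\ep_i\le\ep_0$, where $\ep_0$ is a sufficiently small constant. The mesh near a regular vertex is a lattice in a flat chart, and we number the edges at nearby vertices by their lattice directions.

\begin{proposition}\label{prop:defect}
Uniformly for $t\le T$, every vertex satisfies
\begin{gather}
|\omega_i^*-n_i^*|\ls\ell_i\ep_i,\qquad|m_i^*|+|G_i^*|+\tau|(K_*V^*)_i|\ls\ell_i^3\ep_i,\label{eq:defect1}\\
|F_i^*|\ls\ell_i^2\ep_i^2,\qquad\bigl|P_i^*\bigl(G_i^*+\tau(K_*V^*)_i\bigr)\bigr|\ls\ell_i^3\ep_i^3 .\label{eq:defect2}
\end{gather}
Moreover $|w_i^*|\ls\ell_i$, and neighboring regular vertices satisfy
\begin{equation}\label{eq:slow}
|w_j^*-w_i^*|+|\iota w_i^*-w_i^*|\ls\ell_i\ep_i .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Orders of magnitude.} The edges at $y_i^*$ are $O(\ell_i)$. Their components along $n_i^*$ are $O(\ell_i^2)$, since $\Gamma(t)$ is smooth. Thus $\nu_k^*-n_i^*$ and $\eta_k^*$ are $O(\ell_i)$. It follows that $(K_*y^*)_i$ and $F_i^*$ are $O(\ell_i^2)$, and that $G_i^*=O(\ell_i^3)$. Also $m_i^*=O(\ell_i^3)$, because $V_j^*\cdot\nu^*+H_j^*=V_j^*\cdot(\nu^*-n_j^*)$. Write
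\begin{equation}\label{eq:Vsplit}
V_j^*-V_i^*=\bigl((y_j^*-y_i^*)\cdot\gr\bigr)u(y_i^*)+\text{remainder}.
\end{equation}
The first term contributes a bounded matrix times $(K_*y^*)_i$ to $(K_*V^*)_i$, and the remainder is $O(\ell_i^{1+\gamma})$. At a vertex that is not regular, $\ep_i\approx1$ and $\tau\approx\ell_i^{2-\gamma}$. There these bounds already prove \eqref{eq:defect1} and \eqref{eq:defect2}.

\emph{Parity.} Let $i$ be regular and $r=r_i$. In a flat chart, consider the star with center $p_i$ and neighbors $p_i\pm\ep r^{1/\beta}a_k$, where $\ep\in[-\ep_0,\ep_0]$ is a parameter. The actual star has $\ep=\ep_i$.

Since $X\in\cB^1$, each of the above quantities of size $O(\ell_i^j)$ equals $(r\ep)^j$ times a function with three bounded derivatives. The derivatives are taken in $\ep$ and in the rescaled flat position $r^{-1/\beta}p_i$. Since $\partial_tX\in\cB^1$, the remainder in \eqref{eq:Vsplit} is $r^{1+\gamma}\ep^2$ times such a function, and hence so is $(K_*V^*)_i$.

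Replacing $\ep$ by $-\ep$ shifts the edge index by three, and passing to a neighbor changes the rescaled position by $O(\ep)$. This proves \eqref{eq:slow}. The star as a whole is unchanged under $\ep\to-\ep$, so all vertex quantities are even in $\ep$. Using $\lambda\tau=\ep^2r^{2-\gamma}$, we obtain $\omega_i^*-n_i^*=O(r\ep^2)$, $m_i^*=O(r^3\ep^4)$, and
\[
F_i^*=r^2\ep^2\bigl(F_0+O(\ep^2)\bigr),\quad G_i^*=r^3\ep^4\bigl(G_0+O(\ep^2)\bigr),\quad\tau(K_*V^*)_i=r^3\ep^4\bigl(G_1+O(\ep^2)\bigr),
\]
with bounded coefficients. This proves \eqref{eq:defect1}. For \eqref{eq:defect2} it remains to show that $F_0=0$ and $P_i^*(G_0+G_1)=0$.

\emph{The leading coefficients.} The three leading terms are $h^2$, $h^4$ and $h^4$ times the values at $p_i$ of continuous fields on $\Gamma^0\setminus\cS$ that do not depend on $h$. We identify these fields by Riemann sums. Let $\psi$ be a smooth field on $\Gamma(t)$ that vanishes near $X(\cS,t)$, and let $\psi_h$ have the nodal values $\psi_i=\psi(y_i^*)$. Then
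\[
\sum_iF_i^*\cdot\psi_i\longrightarrow\int_{\Gamma(t)}(\gr\cdot\psi-Hn\cdot\psi)=0,
\]
so $F_0=0$. Consequently $\alpha_i=O(\ell_i^2\ep_i^2)$ in \eqref{eq:G}, and \eqref{eq:defect1} gives
\begin{equation}\label{eq:FG}
P_i^*G_i^*=P_i^*F_i^*+O(\ell_i^3\ep_i^3).
\end{equation}

Now let $\psi$ be tangential. Consider the tilt excess
\[
\mathcal W=\frac12\int_{\Gamma_*}|\nu^*-n|^2=|\Gamma_*|-\int_{\Gamma_*}n\cdot\nu^* .
\]
Let $\mathcal W'\psi$ be its derivative when the vertices follow the flow of $\psi$. By the divergence theorem, the derivative of the last integral is $\int_{\Gamma_*}(\operatorname{div}n)\,\nu^*\cdot\psi_h$. On $\Gamma_*$ we have $\operatorname{div}n-H^*=O(h^2)$ and $\nu^*\cdot\psi_h=O(h)$. Comparing the exact and the lumped mass matrices, we find
\begin{equation}\label{eq:calibration}
\sum_iF_i^*\cdot\psi_i=\mathcal W'\psi+\theta\sum_T\frac{|T|}{12}\sum_{i,j\in T}(H_j^*-H_i^*)\,\nu_T^*\cdot\psi_i+O(h^3).
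\end{equation}

Let $\bar y$ be the centroid of a triangle $T$ near the support of $\psi$. The edges of $T$ are $\pm hb_k+O(h^2)$. Over the plane of $T$, the surface is the graph of a function that vanishes at the vertices and has Hessian $-A+O(h)$. The mean of this function over the $k$th edge is $h^2Ab_k\cdot b_k/12+O(h^3)$. Computing its mean gradient by the divergence theorem gives
\[
|\nu_T^*-n(\bar y)|=h\,\frac{|\sum_k(Ab_k\cdot b_k)b_k|}{6|b_1\times b_2|}+O(h^2).
\]
Furthermore, $n(y)=n(\bar y)+A(y-\bar y)+O(h^2)$ on $T$, and
\begin{equation}\label{eq:moment}
\frac{12}{|T|}\int_T(y-\bar y)\otimes(y-\bar y)=\sum_{i\in T}(y_i^*-\bar y)\otimes(y_i^*-\bar y)=\frac{h^2}3\sum_kb_k\otimes b_k+O(h^3).
\end{equation}
Therefore
\begin{equation}\label{eq:tilt}
\frac12\int_T|\nu_T^*-n|^2=h^2|T|\bigl(q(A,b)+O(h)\bigr).
\end{equation}
The left-hand side is $h^4$ times a $C^1$ function of $h$ and of the flow parameter. So the expansion may be differentiated along the flow of $\psi$, and $h^{-2}\mathcal W'\psi\to Q'[X]\psi$.

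In the second term on the right of \eqref{eq:calibration}, insert
\begin{align*}
\sum_{j\in T}(H_j^*-H_i^*)&=3\,\gr H\cdot(\bar y-y_i^*)+O(h^2),\\
\nu_T^*\cdot\psi_i&=\bigl(\nu_T^*-n(\bar y)\bigr)\cdot\psi+A(\bar y-y_i^*)\cdot\psi+O(h^2),
\end{align*}
where $\psi$, $A$ and $\gr H$ are evaluated at $\pi(\bar y)$. The part with $\nu_T^*-n(\bar y)$ drops out, since $\sum_{i\in T}(\bar y-y_i^*)=0$. By \eqref{eq:moment}, the term equals $h^2\theta\Lambda[X]\psi+O(h^3)$. With \eqref{eq:FG} we conclude that
\[
h^{-2}\sum_i\bigl(G_i^*+\tau(K_*V^*)_i\bigr)\cdot\psi_i\longrightarrow Q'[X]\psi+\theta\Lambda[X]\psi+\frac1\lambda\int_{\Gamma(t)}\gr u:\gr\psi .
\]
The limit is zero by the mesh law. Hence $P_i^*(G_0+G_1)=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We fix a time level and omit the index $m$. Decompose the computed vertices as
\[
x_i=y_i+d_in_i,\qquad y_i=\pi(x_i,t_m),\qquad n_i=n(y_i),\qquad e_i=y_i-y_i^* .
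\]
Thus $d$ is the distance from the exact surface, and $e$ is the error along it. Put
\[
\cE=\|e\|_1+\|d\|_1,\qquad E_i=|\nabla e|_i+|\nabla d|_i+\max_{j=i\text{ or }j\sim i}(|e_j|+|d_j|),
\]
and define $\delta$ and $\sigma>0$ by
\[
\delta=h^{1+\gamma}=\sigma^2\mu,\qquad\text{that is,}\qquad\sigma^2=h^{\gamma(1-\gamma)/(2-\gamma)}.
\]
Then $h\le\sigma$ and $L^2\sigma\to0$. In Sections~\ref{subsec:force}--\ref{subsec:estimate} we assume that $h$ is small and that
\begin{equation}\label{eq:induction}
\cE\le\sigma\mu .
\end{equation}
By Lemma~\ref{lem:norms}, this implies
\begin{equation}\label{eq:small}
\|E\|\ls\cE,\qquad\|E\|_\infty\ls\sigma,\qquad L\cE+\|d\|_\infty\le\mu\le h .
\end{equation}

The edges of $\Gamma_y$ and $\Gamma_x$ therefore differ from those of $\Gamma_*$ by a relative amount $O(\sigma)$. So both surfaces are shape regular, and $\pi$ maps each of them onto $\Gamma(t_m)$ as a covering of degree one, hence homeomorphically. The vertex normals of $\Gamma_x$ are close to the $n_i$, so \eqref{eq:BGN} has a unique solution. We write it as
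\[
V_i=V_i^*+v_in_i+U_i,\qquad U_i\cdot n_i=0,\qquad H_h=H^*+\kappa .
\]
Below, $G_i$ is given by \eqref{eq:G} with $f=H_h$.

\subsection{Perturbation of the nodal forces}\label{subsec:force}

Let $\nabla_Td$ be the gradient of $d$ on the triangle $T$ of $\Gamma_y$. Define
\[
J_i=\max_{T,T'\ni i}|\nabla_Td-\nabla_{T'}d|,\qquad D=\|d\|_1+\sup_{\chi\ne0}\frac{a_y(d,\chi)}{\|\chi\|_h},\qquad\Theta=1+\frac{LD}\mu .
\]
Directly from the definition,
\begin{equation}\label{eq:Theta}
hD\ls\cE,\qquad h\Theta\ls L\sigma .
\end{equation}
The following discrete form of $H^2$ regularity is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:jumps}
We have $\|J\|\ls hD$ and $\|\nabla d\|_\infty\ls hD/\mu$.
\end{lemma}

For $T\ni i$, let $g_T\perp n_i$ be the slope of the triangle $T$ of $\Gamma_x$ over the plane $n_i^\perp$, so that
\begin{equation}\label{eq:slope}
\nu_T=(n_i-g_T)\big/\sqrt{1+|g_T|^2}.
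\end{equation}
Let $\bar g_i$ be the mean of these slopes, weighted by the projected areas. Then $\omega_i$ is parallel to $n_i-\bar g_i$. Define $g_T^*$ and $\bar g_i^*$ in the same way from $\Gamma_*$ and $n_i^*$. By Proposition~\ref{prop:defect}, $g_T^*=O(\ell_i)$ and $\bar g_i^*=O(\ell_i\ep_i)$.

\begin{lemma}\label{lem:local}
For every vertex $i$ and every $T\ni i$,
\begin{gather}
g_T=g_T^*+\nabla_Td+O(\ell_iE_i),\qquad\bar g_i=\nabla_Td+O(\ell_i\ep_i+\ell_iE_i+J_i),\label{eq:local1}\\
|w_i-w_i^*|\ls J_i+\ell_iE_i,\label{eq:local2}\\
n_i\cdot(K_xx)_i=n_i^*\cdot(K_*y^*)_i+(K_yd)_i+O\bigl(\ell_i^2E_i+\ell_i|\nabla d|_i^3\bigr).\label{eq:local3}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index of $\ell_i$ and $E_i$. Split each edge at $i$ into its vertical component, along the exact normal, and its horizontal component. Taylor's formula for $\sd$ shows that $n_i\cdot(y_j-y_i)$ is a quadratic form in $y_j-y_i$ whose coefficients are smooth in $(y_i,y_j)$. In passing from $y^*$ to $y$, the vertical components therefore change by $O(\ell^2E)$ and the horizontal ones by $O(\ell E)$. So the slopes change by $O(\ell E)$.

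In passing from $y$ to $x$, the vertical components change by $d_j-d_i+O(\ell^2|d_j|)$ and the horizontal ones by $O(\ell|d_j|)$. Since $|d_j|\le\min\{\ell,E\}$ by \eqref{eq:small}, the slopes change by $\nabla_Td+O(\ell E)$. This proves the first part of \eqref{eq:local1}, and averaging gives the second.

Clearly $|z_k-z_k^*|\ls\ell E$. By \eqref{eq:slope} and the mean value theorem, $\eta_k$ is a smooth matrix function of $(n_i,g_{T_k},g_{T_{k-1}})$ applied to $g_{T_k}-g_{T_{k-1}}$. Compared with $\Gamma_*$, the matrix changes by $O(E)$. The difference of slopes is $O(\ell)$ on $\Gamma_*$, and it changes by $O(J_i+\ell E)$. This proves \eqref{eq:local2}.

By \eqref{eq:area-gradient},
\[
n_i\cdot(K_xx)_i=\sum_{T\ni i}s_T\cdot g_T\big/\sqrt{1+|g_T|^2},\qquad s_{T_k}=\tfrac12\,n_i\times(z_{k+1}-z_k).
\]
Here $s_T=s_T^*+O(\ell E)$. Also, $s_T$ differs by $O(\ell^2)$ from $|T|$ times the gradient of the $i$th hat function on $\Gamma_y$. By \eqref{eq:local1}, we get
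\[
\sum_Ts_T\cdot g_T=\sum_Ts_T^*\cdot g_T^*+(K_yd)_i+O(\ell^2E).
\]
The remaining part is cubic in the slopes. Its change is bounded by a multiple of $\ell(\ell+|\nabla d|_i)^2(|\nabla d|_i+\ell E)\ls\ell^2E+\ell|\nabla d|_i^3$.
\end{proof}

The next estimate supplies the factor $h^2$ that compensates for the division by $\tau$.

\begin{lemma}\label{lem:force}
Every vector-valued nodal function $\phi$ satisfies
\[
\Bigl|\sum_i(G_i-G_i^*)\cdot\phi_i\Bigr|\ls h^2\,\Theta\,(D+\cE+\|\kappa\|)\,\|\phi\|_1 .
\]
\end{lemma}

\begin{proof}
Put $W_i=J_i+\ell_iE_i$. Lemmas~\ref{lem:norms} and~\ref{lem:jumps} give
\begin{equation}\label{eq:two-h}
\|W\|\ls h(D+\cE),\qquad\bigl\|\,\ell|\nabla\phi|+\ep|\phi|\,\bigr\|\ls h\|\phi\|_1 .
\end{equation}

\emph{The area term.} Recall that $\Phi$ is quadratic in $\eta$ and of degree one in $z$, that $|\eta^*|\ls\ell_i$, and that $|z-z^*|\ls\sigma\ell_i$. Taylor's formula and \eqref{eq:local2} give
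\[
\Phi(w_i)-\Phi(w_i^*)=\sum_{j\sim i}\mathsf C_{ij}(w_{ij}-w_{ij}^*)+O(\ell_iW_i^2),\qquad|\mathsf C_{ij}|\ls\ell_i^2 .
\]
Here $\mathsf C_{ij_k}=\partial_k\Phi(w_i^*)$, where $\partial_k$ is the derivative with respect to the data of the $k$th edge. The remainder contributes at most a multiple of
\[
\mu^{-1}\|W\|^2\|\phi\|_\infty\ls h^2L\mu^{-1}(D+\cE)^2\|\phi\|_1\ls h^2\Theta(D+\cE)\|\phi\|_1 .
\]

We claim that $|\mathsf C_{ij}-\mathsf C_{ji}|\ls\ell_i^2\ep_i$. This is trivial unless both vertices are regular. In that case, let $j=j_k$, so that $\mathsf C_{ji}=\partial_{k+3}\Phi(w_j^*)$. Differentiating $\Phi(\iota w)=-\Phi(w)$ gives $\mathsf C_{ij}=\partial_{k+3}\Phi(\iota w_i^*)$. The second derivatives of $\Phi$ are $O(\ell_i)$ between these two arguments, so the claim follows from \eqref{eq:slow}.

The edge data are antisymmetric. Hence the linear part equals
\[
\sum_{\text{edges }ij}(\mathsf C_{ij}^{\mathsf T}\phi_i-\mathsf C_{ji}^{\mathsf T}\phi_j)\cdot(w_{ij}-w_{ij}^*)=O\Bigl(\sum_i\ell_i^2W_i\bigl(\ell_i|\nabla\phi|_i+\ep_i|\phi_i|\bigr)\Bigr).
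\]
By \eqref{eq:two-h}, this is $O(h^2(D+\cE)\|\phi\|_1)$. This completes the proof for $\theta=1$.

\emph{The mass term.} Since $\sum_jB_{ij}=\sum_jB_{ij}^*=0$, the change in $\sum_jB_{ij}f_j$ is
\[
\sum_{j\sim i}(B_{ij}-B_{ij}^*)(H_j^*-H_i^*+\kappa_j)+\sum_{j\sim i}B_{ij}^*\kappa_j .
\]
We have $|B_{ij}-B_{ij}^*|\ls\ell_i^2W_i$. So the first sum contributes $O(\|W\|(h+L\|\kappa\|)\|\phi\|_1)$, which has the required size because $L\|W\|\ls h^2\Theta$.

In the second sum we exchange the order of summation. By \eqref{eq:slow},
\[
\sum_{i\sim j}B_{ij}^*=\sum_kB_{j,k}^*+O(\ell_j^3\ep_j)=O(\ell_j^3\ep_j).
\]
This bound is again trivial where $\ep_j\approx1$, since $|B_{ij}^*|\ls\ell_j^3$. Therefore
\[
\Bigl|\sum_j\kappa_j\sum_{i\sim j}B_{ij}^*\cdot\phi_i\Bigr|\ls\sum_j\ell_j^3|\kappa_j|\bigl(\ell_j|\nabla\phi|_j+\ep_j|\phi_j|\bigr)\ls h^2\|\kappa\|\|\phi\|_1 .\qedhere
\]
\end{proof}

\subsection{The error equations and the control of $D$}

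Put $Z=D+\|v\|_h$.

\begin{lemma}[The tangential error]\label{lem:tangential}
We have
\begin{align}
\|\kappa+v\|&\ls\delta+\cE+\sigma\|v\|+h\|U\|_1,\label{eq:kappa}\\
\|U\|_1&\ls\Theta\,(\delta+\cE+Z).\label{eq:U}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:local1}, $|\nu_T-\nu_T^*|\ls E_i$ and $|\nu_T-n_i|\ls\ell_i+E_i$ for $T\ni i$. Hence
\[
V_i\cdot\nu_T=V_i^*\cdot\nu_T^*+v_i+O\bigl(E_i+\sigma|v_i|+(\ell_i+E_i)|U_i|\bigr).
\]
The areas of the triangles differ from those of $\Gamma_*$ by a relative amount $O(E_i)$. By \eqref{eq:small}, $\|(\ell+E)U\|\ls h\|U\|_1$. By \eqref{eq:defect1}, $\sum_i|m_i^*\chi_i|\ls\|\ell\ep\|\|\chi\|\ls h^2\|\chi\|$. Taking $\chi=\kappa+v$ in \eqref{eq:BGN1} proves \eqref{eq:kappa}.

\emph{The test function.} Let $\zeta_i=\bar g_i\cdot U_i$ and $\phi_i=U_i+\zeta_in_i$. Then $\phi_i\cdot\omega_i=0$. Apply \eqref{eq:local1} at both ends of an edge, with a triangle containing that edge. This bounds $|\nabla\bar g|_i$ by the values of $\ep+E+J/\ell$ at $i$ and its neighbors. Also $\|\bar g\|_\infty\ls h+\|\nabla d\|_\infty$. Lemmas~\ref{lem:norms} and~\ref{lem:jumps}, together with \eqref{eq:small} and \eqref{eq:Theta}, give
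\begin{equation}\label{eq:zeta}
\|\zeta n\|_1\ls h\Theta\|U\|_1,\qquad\|\phi\|_1\ls\|U\|_1,\qquad|\phi_i\cdot n_i^*|\ls(\ell_i\ep_i+E_i)|U_i| .
\end{equation}
By Lemma~\ref{lem:identity}, equation \eqref{eq:BGN2} becomes $\tau a_x(V,\phi)+\sum_iG_i\cdot\phi_i=0$. We rearrange it as
\begin{equation}\label{eq:tangential-equation}
\begin{aligned}
-a_x(U,U)={}&a_x(vn,U)+a_x(U+vn,\zeta n)+(a_x-a_*)(V^*,\phi)\\
&+\frac1\tau\sum_i\bigl(G_i^*+\tau(K_*V^*)_i\bigr)\cdot\phi_i+\frac1\tau\sum_i(G_i-G_i^*)\cdot\phi_i .
\end{aligned}
\end{equation}

\emph{The five terms.} Since $U_i\cdot n_i=0$, expanding the edge sums on $\Gamma_y$ gives
\[
a_y(vn,U)=\sum_{\text{edges }ij}c_{ij}(v_i+v_j)(n_j-n_i)\cdot(U_j-U_i)-\sum_i(K_yn)_i\cdot v_iU_i .
\]
Here $(K_yn)_i=A(y_i)(K_yy)_i+O(\ell_i^2)=O(\ell_i^2)$, so $|a_y(vn,U)|\ls\|v\|\|U\|_1$. The weights of $a_x$ and $a_y$ differ by $O(\|d\|_\infty+\|\nabla d\|_\infty)=O(h\Theta)$. Thus the first term in \eqref{eq:tangential-equation} is $O(\Theta\|v\|_h\|U\|_1)$.

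By \eqref{eq:zeta}, the second term is $O(h\Theta\|U\|_1^2+\Theta\|v\|_h\|U\|_1)$. The third is $O(\cE\|U\|_1)$, because $V^*$ has bounded gradient.

In the fourth term, split $\phi_i$ into its parts tangential and normal at $y_i^*$. Proposition~\ref{prop:defect}, \eqref{eq:zeta} and Lemma~\ref{lem:norms} bound this term by a multiple of
\[
h^{-2}\sum_i\bigl(\ell_i^3\ep_i^3+\ell_i^3\ep_i(\ell_i\ep_i+E_i)\bigr)|U_i|\ls(h^2+\cE)\|U\|_1 .
\]
By Lemma~\ref{lem:force} and \eqref{eq:kappa}, the fifth term is $O(\Theta(\delta+\cE+Z+h\|U\|_1)\|U\|_1)$.

Finally, $\|U\|_1^2\ls a_x(U,U)$ by the nodal version of \eqref{eq:poincare}. The terms $h\Theta\|U\|_1^2$ can be absorbed by \eqref{eq:Theta}, and \eqref{eq:U} follows.
\end{proof}

\begin{lemma}[The normal error]\label{lem:normal}
We have $hZ\ls\delta+\cE$. Moreover, for some $c>0$,
\begin{equation}\label{eq:normal-energy}
a_y(d+\tau v,d+\tau v)-a_y(d,d)+c\tau Z^2\le C\tau(\delta+\cE)^2 .
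\end{equation}
\end{lemma}

\begin{proof}
We test \eqref{eq:BGN2} with $\phi=\chi n$ and examine the terms in turn. By \eqref{eq:local3},
\[
n_i\cdot\bigl((K_xx)_i-M_i(H^*)\bigr)=(K_yd)_i+n_i^*\cdot F_i^*+O\bigl(\ell_i^2E_i+\ell_i|\nabla d|_i^3\bigr).
\]
By \eqref{eq:defect2} and \eqref{eq:sums}, $\sum_i|F_i^*||\chi_i|\ls\delta\|\chi\|_h$. By Lemma~\ref{lem:jumps} and \eqref{eq:induction},
\[
\sum_i\ell_i|\nabla d|_i^3|\chi_i|\ls\mu^{-1}\|\nabla d\|^2\,\|\nabla d\|_\infty\,Lh^{-1}\|\chi\|_h\ls L\sigma^2D\|\chi\|_h .
\]
The remaining terms satisfy
\begin{align*}
-\langle\kappa\nu,\chi n\rangle_x&=\langle v,\chi\rangle_x+O\bigl((\|\kappa+v\|+\sigma\|v\|)\|\chi\|\bigr),\\
\tau a_x(V^*+U,\chi n)&=O\bigl((h^2+\cE+h\|U\|_1)\|\chi\|_h\bigr),\\
\tau a_x(vn,\chi n)&=\tau a_y(v,\chi)+O(\sigma\|v\|_h\|\chi\|_h).
\end{align*}
The second line uses \eqref{eq:defect1}, and the third uses $1-n_i\cdot n_j=O(\ell_i^2)$ on edges.

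By \eqref{eq:U} and \eqref{eq:Theta}, $h\|U\|_1\ls L\sigma(\delta+\cE+Z)$. Together with \eqref{eq:kappa}, this yields the error equation
\begin{equation}\label{eq:normal-equation}
\langle v,\chi\rangle_x+a_y(d+\tau v,\chi)=O\bigl((\delta+\cE+L\sigma Z)\|\chi\|_h\bigr).
\end{equation}
Taking the supremum over $\chi$ gives $D\ls\|v\|_h+\delta+\cE+L\sigma Z$. Taking $\chi=v$ gives $\|v\|_h\ls D+\delta+\cE+L\sigma Z$. After absorption,
\begin{equation}\label{eq:Z}
Z\ls\delta+\cE+\min\{D,\|v\|_h\}.
\end{equation}
The first claim follows from \eqref{eq:Z} and \eqref{eq:Theta}. For the second, take $\chi=v$ in \eqref{eq:normal-equation} and use
\[
2\tau a_y(d+\tau v,v)=a_y(d+\tau v,d+\tau v)-a_y(d,d)+\tau^2a_y(v,v).
\]
Since $\langle v,v\rangle_x+\tau a_y(v,v)\approx\|v\|_h^2$, Young's inequality and \eqref{eq:Z} give \eqref{eq:normal-energy}.
\end{proof}

\subsection{Error estimate}\label{subsec:estimate}

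Define
\[
\mathcal H=a_y(d,d)+\|d\|^2+\|e\|_1^2\approx\cE^2 .
\]
A superscript $+$ refers to the next time level.

\begin{lemma}\label{lem:step}
If \eqref{eq:induction} holds and $t_{m+1}\le T$, then $\mathcal H^+\le\mathcal H+C\tau(\mathcal H+\delta^2)$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:tangential} and~\ref{lem:normal} give
\begin{equation}\label{eq:velocity-small}
h\|V-V^*\|_1\ls\delta+\cE+Z\ls\sigma .
\end{equation}
In particular $\tau\|V\|_\infty\to0$, so the new vertices stay close to the surface.

For $f=\sd$ or $f=\pi$, Taylor's formula reads
\[
f(x_i+\tau V_i,t_m+\tau)=f(x_i,t_m)+\tau\bigl(\nabla f(x_i,t_m)V_i+\partial_tf(x_i,t_m)\bigr)+\tau^2\varrho_i .
\]
The remainder $\varrho_i$ is a quadratic polynomial in $V_i$, with coefficients that are smooth in $(x_i,\tau V_i)$. By \eqref{eq:inverse} and \eqref{eq:velocity-small},
\[
\tau\|\varrho\|_1\ls\tau(1+\|V\|_\infty)(1+\|V\|_1)\ls h^2+L^2h^2\|V-V^*\|_1^2\ls\delta+\cE+Z .
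\]
At $(y_i^*,V_i^*)$, the bracket in Taylor's formula equals $0$ for $f=\sd$ and $V_i^*$ for $f=\pi$, because $X(p_i,t)\in\Gamma(t)$ for all $t$. Replacing $y^*$ by $x$ changes it by $O(\cE)$ in $H^1$.

Furthermore, $\nabla\sd(x_i)=n_i$ and $\nabla\pi(x_i)n_i=0$. By Lemma~\ref{lem:ODE}, $y^{*+}-y^*-\tau V^*=O(\tau^2)$ in $W^{1,\infty}$. Put $Z_1=\delta+\cE+Z+LZ^2/\mu$, and note that $\|U\|_1\ls Z_1$ by \eqref{eq:U}. We conclude that
\begin{equation}\label{eq:update}
\|d^+-d-\tau v\|_1+\|e^+-e\|_1\ls\tau Z_1 .
\end{equation}

Since $hZ\ls\delta+\cE\ls\sigma\mu$, both $\tau\|v\|_1$ and $\tau Z_1$ are $O(\delta+\cE)$. Hence $\cE^+\ls\delta+\cE$, and $\Gamma_{y^+}$ is shape regular. By \eqref{eq:update} and the inverse inequality, the weights of $a_{y^+}$ and $a_y$ differ by $O(\tau+\tau Z_1/\mu)$. Therefore
\[
|a_{y^+}(d^+,d^+)-a_y(d^+,d^+)|\ls\tau(1+Z_1/\mu)(\delta+\cE)^2\ls\tau Z_1(\delta+\cE).
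\]
By \eqref{eq:update}, the same bound holds for each of
\[
a_y(d^+,d^+)-a_y(d+\tau v,d+\tau v),\qquad\|d^+\|^2-\|d\|^2,\qquad\|e^+\|_1^2-\|e\|_1^2 .
\]
Adding these estimates to \eqref{eq:normal-energy}, we obtain
\[
\mathcal H^+-\mathcal H+c\tau Z^2\le C\tau Z_1(\delta+\cE)\le C\tau\bigl((\delta+\cE)^2+Z(\delta+\cE)+L\sigma Z^2\bigr).
\]
For small $h$, Young's inequality lets us absorb the terms containing $Z$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Lemma~\ref{lem:ODE}. For (ii), note that $\mathcal H^0=0$. Suppose that \eqref{eq:induction} holds at the levels $0,\dots,m$, and that $t_{m+1}\le T$. Lemma~\ref{lem:step} and the discrete Gronwall inequality give
\[
\cE^{m+1}\le C\delta=C\sigma^2\mu,
\]
with $C$ independent of $m$ and $h$. For small $h$, this implies \eqref{eq:induction} at level $m+1$. By induction, all steps are uniquely solvable and $\cE^m\ls h^{1+\gamma}$ for $t_m\le T$.

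Since $x-y^*=e+dn$, the $H^1$ estimate in \eqref{eq:main} follows. The inverse inequality bounds the relative error of the edges by $C\delta/\mu=C\sigma^2$. Finally, $\Gamma_h^m$ is a normal graph over $\Gamma(t_m)$, and so it is embedded. Its height differs from the piecewise linear function $d$ by $O(h^2)$. Hence $d_{\mathcal M}(\Gamma_h^m,\Gamma(t_m))\ls\|d\|+h^2\ls h^{1+\gamma}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quality}]
(a) For $\Gamma_*$, the limit follows by summing \eqref{eq:tilt}, since $|\nu^*-n|\ls h$ also near the extraordinary vertices. Passing to $\Gamma_h^m$ changes $\nu-n$ by $O(h^{1+\gamma})=o(h)$ in $L^2$, and changes the area element by a factor $1+o(1)$.

(b) The field $u-u_0$ is tangential, so $\mathrm dQ/\mathrm dt=\dot Q_0+Q'[X](u-u_0)$. Subtract the equations \eqref{eq:velocity} for $u$ and $u_0$, and take $\psi=u-u_0$. This gives \eqref{eq:energy-law}.

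(c) Let $b_3=-b_1-b_2$ be the longest edge. For any symmetric matrix $S$,
\[
\sum_k(Sb_k\cdot b_k)b_k=-(2Sb_1\cdot b_2+Sb_2\cdot b_2)\,b_1-(2Sb_1\cdot b_2+Sb_1\cdot b_1)\,b_2=O\bigl(|S||b_1||b_2||b_3|\bigr).
\]
Under the smooth velocity $u_0$, the matrix $A$ changes at a bounded rate, and all $b_k$ evolve by one bounded linear map. Differentiating \eqref{eq:q} and using the last bound gives $|\dot Q_0|\le C\int R^2$. The same bound gives $q\le CR^2$.

For $A=P$, the second term in \eqref{eq:q} is half the squared distance between circumcenter and centroid, that is, $\frac12\bigl(R^2-\frac19\sum_k|b_k|^2\bigr)\ge0$. Thus $q(P,b)=\frac12\bigl(R^2-\frac1{12}\sum_k|b_k|^2\bigr)\ge R^2/8$. If the principal curvatures are positive, then $q(A,b)\approx q(P,A^{1/2}b)$, and so $q\approx R^2$. All constants here depend only on the surfaces. For $\theta=0$, \eqref{eq:energy-law} now gives $\mathrm dQ/\mathrm dt\le CQ$, and (c) follows.

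(d) On a sphere, $\gr H=0$ and hence $\Lambda=0$. The velocity $u_0=-Hn$ is a dilation, which preserves $q$ and therefore $Q/|\Gamma|$. The identity follows from \eqref{eq:energy-law}. By \eqref{eq:poincare} and \eqref{eq:velocity}, its right-hand side vanishes exactly when $Q'[X]=0$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:jumps}}\label{app}

Let $(\cdot,\cdot)$ be the $L^2$ product on $\Gamma_y$. Define a piecewise linear function $f$ by
\[
(f,\chi)+h^2a_y(f,\chi)=(d,\chi)+a_y(d,\chi)\qquad\text{for all }\chi .
\]
Taking $\chi=f$ gives $\|f\|_h\ls D$, and so $\|h^2f\|_1\ls hD$. The function $d_1=d-h^2f$ satisfies
\[
(d_1,\chi)+a_y(d_1,\chi)=(1-h^2)(f,\chi).
\]
Thus $d_1$ is the surface finite element approximation of the solution $g$ of $g-\Delta_\Gamma g=(1-h^2)f$ on $\Gamma(t_m)$, where $f$ is lifted by $\pi$. Elliptic regularity gives $\|g\|_{H^2}\ls\|f\|\ls D$.

On a shape regular inscribed triangulation with edges of length $O(h)$, the $H^1$ error of this approximation is $O(h\|f\|)$, and the $H^1$ error of the nodal interpolant $I_hg$ is $O(h\|g\|_{H^2})$ \cite{Dziuk88,DE}. Neither estimate requires quasi-uniformity. Consequently
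\[
d=I_hg+d_2,\qquad\|d_2\|_1\ls hD .
\]

By the interpolation estimate and Poincar\'e's inequality on each vertex star, the jumps of $\nabla I_hg$ are $O(h\|g\|_{H^2})$ in $L^2$. The jumps of $\nabla d_2$ are $O(\|d_2\|_1)$ in $L^2$. Hence $\|J\|\ls hD$.

Finally, since $\beta>1$, we can fix $p>2$ so large that $\mu^{-2/p}\le h/\mu$. The inverse inequality, the $W^{1,p}$ stability of $I_h$ and the Sobolev inequality give
\[
\|\nabla d\|_\infty\ls\mu^{-2/p}\|g\|_{W^{1,p}}+\mu^{-1}\|d_2\|_1\ls hD/\mu .
\]
This completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{BaiLi} G.~Bai and B.~Li, \emph{A new approach to the analysis of parametric finite element approximations to mean curvature flow}, Found. Comput. Math., 24 (2024).
\bibitem{BaiLiMC} G.~Bai and B.~Li, \emph{Convergence of a stabilized parametric finite element method of the Barrett--Garcke--N\"urnberg type for curve shortening flow}, Math. Comp., 94 (2025).
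\bibitem{BX} R.~E. Bank and J.~Xu, \emph{Asymptotically exact a posteriori error estimators, Part I: Grids with superconvergence}, SIAM J. Numer. Anal., 41 (2003).
\bibitem{BGN07} J.~W. Barrett, H.~Garcke and R.~N\"urnberg, \emph{A parametric finite element method for fourth order geometric evolution equations}, J. Comput. Phys., 222 (2007).
\bibitem{BGN08} J.~W. Barrett, H.~Garcke and R.~N\"urnberg, \emph{On the parametric finite element approximation of evolving hypersurfaces in $\R^3$}, J. Comput. Phys., 227 (2008).
\bibitem{BGN20} J.~W. Barrett, H.~Garcke and R.~N\"urnberg, \emph{Parametric finite element approximations of curvature-driven interface evolutions}, Handb. Numer. Anal., 21 (2020).
\bibitem{Cao} W.~Cao, \emph{On the error of linear interpolation and the orientation, aspect ratio, and internal angles of a triangle}, SIAM J. Numer. Anal., 43 (2005).
\bibitem{Dziuk88} G.~Dziuk, \emph{Finite elements for the Beltrami operator on arbitrary surfaces}, in Lecture Notes in Math. 1357, Springer, 1988.
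\bibitem{Dziuk90} G.~Dziuk, \emph{An algorithm for evolutionary surfaces}, Numer. Math., 58 (1990).
\bibitem{DE} G.~Dziuk and C.~M. Elliott, \emph{Finite element methods for surface PDEs}, Acta Numer., 22 (2013).
\bibitem{GM} M.~Giaquinta and L.~Martinazzi, \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, 2012.
\bibitem{HuLi} J.~Hu and B.~Li, \emph{Evolving finite element methods with an artificial tangential velocity for mean curvature flow and Willmore flow}, Numer. Math., 152 (2022).
\bibitem{HLT} T.~Huang, B.~Li and R.~Tang, \emph{A convergent finite element method with minimal deformation rate for mean curvature flow}, arXiv:2602.14405, 2026.
\bibitem{HR} W.~Huang and R.~D. Russell, \emph{Adaptive Moving Mesh Methods}, Springer, 2011.
\bibitem{KLL19} B.~Kov\'acs, B.~Li and C.~Lubich, \emph{A convergent evolving finite element algorithm for mean curvature flow of closed surfaces}, Numer. Math., 143 (2019).
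\bibitem{Li} Y.~Li, \emph{Convergence of the original BGN method for mean curvature flow}, arXiv:2609.25402, 2026.
\bibitem{LiS} Y.~Li, \emph{Convergence of isoparametric BGN methods for mean curvature flow of closed surfaces with high-order finite elements}, arXiv:2610.08972, 2026.
\bibitem{Rao} Q.~Rao, \emph{Tangential stability and fully discrete convergence of the classical BGN scheme for curve shortening flow}, arXiv:2609.21868, 2026.
\end{thebibliography}

\end{document}
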